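\documentclass[aps,twocolumn,prb]{revtex4}
\usepackage{amsmath,amssymb}

\begin{document}

\title{Multi-Photon Bound States and Their Scattering Matrix\\ in Coupled-Resonator Arrays}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We study a two-level atom in a coupled-resonator array (CRA) with an arbitrary number $N$ of excitations, keeping the full dispersion and making no Markov approximation. For the T-type CRA we prove that, at every nonzero coupling and every detuning, exactly one $N$-excitation bound state lies below the continuum and exactly one lies above it, and that the binding energy of the last photon decreases strictly with $N$. The count rests on a level inequality valid for any photonic bath, and it also holds in the H-type CRA. We then treat the scattering of a photon by these states. It is purely elastic below the threshold for releasing a bound photon, and for large $N$ the S-matrix converges to an explicit function with no free parameter.
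\end{abstract}

\maketitle

\section{Introduction}

A two-level atom in a coupled-resonator array (CRA) is one of the simplest devices that control light photon by photon. It switches a photon between transmission and reflection~\cite{Zhou}, and, because the band has edges, it can also hold photons in localized states. Such bound states are now realized in superconducting circuits~\cite{Houck,Scig}. A theory of multi-photon transport must therefore say which bound states exist and how they scatter light.

Shi and Sun~\cite{SS} applied the Lehmann-Symanzik-Zimmermann (LSZ) reduction to this system. For one atom in one array, the T-type CRA, they found two single-photon bound states, one on each side of the band. Their two- and three-photon $S$-matrices were obtained with a linearized dispersion, for which these states are absent. The linearized problem has since been solved for any photon number~\cite{PG,XF}. With the cosine dispersion, two excitations have been treated in detail, including photon trapping and scattering from a single-photon bound state~\cite{Longo,Kocabas,Schneider,Levy}.

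The closest works for larger excitation number $N$ are those of Shi, Wu, Gonz\'alez-Tudela and Cirac~\cite{SWGC} and of Calaj\'o \textit{et al.}~\cite{Calajo}. They predicted bound states for every $N$ from limiting regimes, variational states and numerics, and Ref.~\cite{SWGC} gave exact expressions for $N\le3$. The binding was seen to weaken with $N$; see Ref.~\cite{Rabl} for a recent account. To our knowledge, two issues remain unsettled for general $N$: (a) how many bound states there are, since a cloud of many photons could have excited bound levels, and a variational state cannot exclude them; (b) what the $S$-matrix is for a photon incident on such a cloud.

In this paper, we prove that for every $N$ there is exactly one bound state below the continuum and one above it, and that the binding energies are strictly ordered. The main step is a lower bound on the second level of the $N$-excitation sector. We derive it by superposing the world lines of two copies of the system, as in the double-dimer model~\cite{Kenyon}, and cancelling terms by Fomin's loop-erasure identity~\cite{Fomin}. The same bound then controls the scattering problem. It gives a window of purely elastic scattering for each $N$, and it allows us to find the $S$-matrix in closed form as $N\to\infty$.

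The remaining sections are arranged as follows: Sec.~II defines the model; Sec.~III proves the level inequality; Sec.~IV determines the bound states of the T-type CRA; Sec.~V treats their $S$-matrix; Sec.~VI covers the H-type CRA; Sec.~VII concludes and states what is left open. The large-$N$ estimates are in the Appendix.

\section{Model of the atom-photon system}

\subsection{Model setup}

The T-type CRA has cavity frequency $\omega_0$, hopping $J>0$, and an atom of level spacing $\Omega$ coupled with strength $V>0$ to cavity $0$. The excitation number $\hat N$ is conserved. Subtracting $(\omega_0-2J)\hat N$ and choosing the phase of the excited state, we have
\begin{equation}
H=\Delta\,\sigma^+\sigma^-+\sum_{ij}h_{ij}a_i^\dagger a_j-(A^\dagger\sigma^-+\sigma^+A).
\label{H}
\end{equation}
Here $\Delta=\Omega-\omega_0+2J$, and $h$ has the dispersion $\varepsilon_k=2J(1-\cos k)$. We write $a(f)=\sum_jf_j^*a_j$, so that $A=a(v)$ with $v_j=V\delta_{j0}$. With $R(z)=(h-z)^{-1}$, the self-energy is $\Sigma(z)=\langle v,R(z)v\rangle$. For $x>0$,
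\begin{equation}
\Sigma(-x)=\frac{V^2}{\sqrt{x(x+4J)}},\quad
\Sigma(\varepsilon_k+i0)=\frac{iV^2}{2J|\sin k|}.
\label{Sigma}
\end{equation}

Let $H_N$ be the restriction of $H$ to $\hat N=N$. We denote its two lowest min-max values by $E_N\le E_N'$, with $E_0=0$, and define the binding energy of the last photon as
\begin{equation}
\mu_N=E_{N-1}-E_N .
\end{equation}
After the substitutions $a_j\to(-1)^ja_j$ and $\sigma^\pm\to-\sigma^\pm$, the operator $4J\hat N-H$ is again of the form~(\ref{H}), with $\Omega-\omega_0$ reversed. By this mirror symmetry, each result about the bottom of the spectrum has a counterpart at the top.

The commutator $[a(f),H]=a(hf)-\langle f,v\rangle\sigma^-$ gives the pull-through formula
\begin{equation}
(h+H-E)\,a\phi=v\otimes\sigma^-\phi+a(H-E)\phi .
\label{pull}
\end{equation}
In it $a\phi$ is the vector with components $a_j\phi$, and $h$ acts on the index $j$.

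\subsection{Relation to Lee model and to a chain}

For general $h\ge0$ and square-integrable $v$, Eq.~(\ref{H}) is the Lee model~\cite{Lee} with a form factor. Nondegeneracy of ground states has been established in Lee models~\cite{Erman}, but this does not exclude excited bound states. For the renormalized three-dimensional model, Ref.~\cite{Cacc} lists their count as open even at $N=2$. Section~III applies to every square-integrable form factor; we do not discuss removal of the cutoff.

Any such model with bounded $h$ can be mapped to a chain~\cite{Chin}. Orthonormalizing $v,hv,h^2v,\dots$ gives photon sites $x=1,2,\dots$, and we call the atom site $0$. The sites have energies $\epsilon_x$, and only neighbors are coupled. With a suitable choice of signs all couplings are negative, $-J_x<0$. Photon modes orthogonal to the chain are dark, that is, decoupled. Removing a dark photon cannot raise the energy, so $H_N\ge E_{N-1}$ on states containing one.

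\section{Level inequality for multi-photon states in general}

In this section, we prove that for all $N\ge1$, $h\ge0$, $v$ and $\Delta$,
\begin{equation}
E_N'\ge E_{N-1}.
\label{main}
\end{equation}
Equivalently, the spectral subspace of $H_N$ below $E_{N-1}$ has dimension at most one.

It is enough to treat finitely many photon modes. Indeed, compress $h$ and $v$ to increasing finite-dimensional subspaces whose union is dense in the form domain of $h$. This preserves $h\ge0$, and the min-max values converge by the Rayleigh-Ritz principle. Dark modes give no level below $E_{N-1}$, and dropping them cannot lower $E_{N-1}$. We therefore consider a finite chain $x=0,\dots,L$.

\subsection{Transfer matrix}

For small $\delta>0$, let $M$ be the nonnegative bidiagonal matrix
\begin{equation}
M_{xx}=1-\delta\epsilon_x/2,\qquad M_{x+1,x}=\delta J_x .
\end{equation}
Regard all sites as bosonic, and let $P$ project on states with at most one quantum on site $0$. If $\Gamma(M)$ denotes $M$ acting on every particle, then on the range of $P$
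\begin{equation}
\mathcal T=P\Gamma(M^T)P\Gamma(M)P=1-\delta H+O(\delta^2).
\end{equation}
The matrix $\mathcal T$ is positive semidefinite. Let $\tau_N\ge\tau_N'$ be its two largest eigenvalues in sector $N$. Let $M_b$ be $M$ with site $0$ deleted, and put $\rho=\|M_b\|^2$. Since $M_b^TM_b=1-\delta h+O(\delta^2)$, we have $\rho\le1+O(\delta^2)$. Thus Eq.~(\ref{main}) follows, as $\delta\to0$, from
\begin{equation}
\tau_N'\le\rho\,\tau_{N-1}.
\label{tau}
\end{equation}

In the occupation basis $\mathcal T$ is nonnegative and irreducible, so its first eigenvector is strictly positive. The ratio of the second eigenvector to the first is not constant. Hence it differs on some two allowed configurations related by moving one particle, say $(x_1,\dots,x_{N-1},y_i)$ with $i=1,2$. Let $|i\rangle$ be the corresponding products of creation operators applied to the vacuum, and set
\begin{equation}
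Z_{ij}=\langle j|\mathcal T^m|i\rangle,\qquad D_m=Z_{11}Z_{22}-Z_{12}Z_{21}.
\end{equation}
The Cauchy-Binet formula expands $D_m$ over pairs of eigenvectors. Every term is nonnegative, and the term of the first two is nonzero by our choice. Therefore
\begin{equation}
D_m\ge c\,(\tau_N\tau_N')^m
\label{lower}
\end{equation}
with $c>0$ independent of $m$. We now bound $D_m$ from above.

\subsection{Diagrams for two copies}

The amplitude $Z_{ij}$ is a sum over $N$ world lines on the lattice points $(x,t)$, $0\le t\le2m$, with all assignments of end points. The steps are weighted alternately by $M$ and $M^T$. The only interaction is that two lines cannot occupy the same atomic point $(0,t)$.

We encode this constraint as follows.

(a) At time $-1$ we add $N+1$ initial slots, attached by edges of weight one to the points $(x,0)$ with $x=x_1,\dots,x_{N-1},y_1,y_2$. The last two slots are called $s_1,s_2$. Final slots, including $e_1,e_2$, are added likewise at time $2m+1$.

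(b) Each atomic point is split into a vertex $t^-$, which takes its incoming edges, and a vertex $t^+$, which takes its outgoing edges. An idle edge $t^+\to t^-$ of weight one represents an unoccupied atom.

The initial slots and the $t^+$ are \emph{sources}; the final slots and the $t^-$ are \emph{sinks}; both are \emph{nodes}. An \emph{arc} is a directed path from a source to a sink. Its inner vertices, if any, are photon points with $x\ge1$. An arc joining two slots is called \emph{long}; it describes a photon that never meets the atom.

Cut the world lines at their visits to the atom, and add the idle edges at unvisited times. This identifies $Z_{ij}$ with the total weight of \emph{matchings}: sets of arcs that use each node exactly once, except that among $s_1,s_2,e_1,e_2$ only $s_i$ and $e_j$ are used.

A term of $Z_{11}Z_{22}$ or of $Z_{12}Z_{21}$ is a pair of matchings. Following their arcs alternately, we obtain closed cycles and two open strands ending at $s_1,s_2,e_1,e_2$. Suppose that the strands join $s_1$ to $s_2$ and $e_1$ to $e_2$. Exchanging the two matchings along the second strand is then a weight-preserving bijection between the two products, so these terms cancel in $D_m$. In all other terms each strand runs from an $s$ to an $e$, traversing arcs alternately forward and backward.

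These strands are walks on a directed graph $\mathcal G$. Its vertices are the nodes and two copies, $\uparrow$ and $\downarrow$, of each photon point. Every original edge appears once in its own direction, using the $\uparrow$ copies, and once reversed, using the $\downarrow$ copies. Writing ${\rm wt}$ for the product of edge weights, we have
\begin{equation}
D_m=\sum_{\pi_1,\pi_2}\pm\,{\rm wt}(\pi_1)\,{\rm wt}(\pi_2)\,\Lambda(\pi_1,\pi_2).
\label{walks}
\end{equation}
The walks start at $s_1,s_2$. They end at $e_1,e_2$ for the upper sign and at $e_2,e_1$ for the lower sign. The factor $\Lambda\ge0$ vanishes if some node is visited more than once in total. Otherwise it is the square of the total weight of matchings of the unvisited nodes. Only finitely many terms are nonzero, and $\Lambda$ depends only on how many times each edge is used by the two walks together.

\subsection{Cancellation by loop erasure}

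We use Fomin's identity~\cite{Fomin} in a form that lets us choose which walk is erased first, a freedom familiar from Wilson's algorithm~\cite{Wilson}. We recall its short derivation.

Treat the edge weights of $\mathcal G$ as formal variables forming a matrix $B$. For a vertex set $U$, let $d(U)$ be the determinant of $1-B$ with the rows and columns in $U$ deleted. Then
\begin{align}
&\sum_{\pi_1,\pi_2}\pm\,{\rm wt}(\pi_1){\rm wt}(\pi_2)\notag\\
&\quad=\sum_{\gamma_1,\gamma_2}\pm\,{\rm wt}(\gamma_1){\rm wt}(\gamma_2)\frac{d(\gamma_1\cup\gamma_2)}{d(\emptyset)},
\label{F1}
\end{align}
where $\gamma_1,\gamma_2$ are self-avoiding and vertex-disjoint. To see this, add edges $e_i\to s_i$ with weights $u_i$. The determinant of $1-B$ is multiplied by the $2\times2$ determinant $\det[\delta_{ij}-u_i(1-B)^{-1}_{s_ie_j}]$, whose $u_1u_2$ coefficient is the left side. Expanding instead in disjoint cycles, with a factor $-1$ per cycle, gives the right side.

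Let ${\rm LE}(\pi)$ be the path obtained by erasing the loops of $\pi$ in the order in which they close. For a self-avoiding $\gamma$ disjoint from $U$,
\begin{equation}
\sum_{\pi\cap U=\emptyset,\ {\rm LE}(\pi)=\gamma}{\rm wt}(\pi)={\rm wt}(\gamma)\frac{d(U\cup\gamma)}{d(U)}.
\label{F2}
\end{equation}
Indeed, such a walk arises uniquely by inserting, at each vertex of $\gamma$, a closed walk that avoids $U$ and the earlier vertices of $\gamma$. By Cramer's rule each insertion contributes a ratio of determinants, and the ratios telescope.

For each $\gamma_i$, define its \emph{passage} as the part between its first visit to a final slot and the last preceding visit to an initial slot. The two passages enter the lattice at different points $(x,0)$ and $(x',0)$, because they are disjoint. Name them so that $x<x'$, and call the corresponding paths the inner path $\gamma$ and the outer path $\gamma'$.

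In each term of Eq.~(\ref{F1}), apply Eq.~(\ref{F2}) to $\gamma$ with $U=\emptyset$ and to $\gamma'$ with $U=\gamma$. The left side of Eq.~(\ref{F1}) is thereby reduced to the pairs of walks that satisfy
\begin{equation}
{\rm LE}(\pi)=\gamma,\quad{\rm LE}(\pi')=\gamma',\quad\pi'\cap\gamma=\emptyset
\label{restrict}
\end{equation}
for some inner and outer paths, each pair being counted once. This holds for every monomial in the edge variables separately. Since $\Lambda$ is a function of the monomial, the sum~(\ref{walks}) can be restricted in the same way.

\subsection{A photon that avoids the atom}

We claim that in each pair~(\ref{restrict}) the walk $\pi'$ contains a long arc. It contains every edge of $\gamma'$, in particular the first edge of its passage. Following $\pi'$ from this edge to the next node gives a forward arc with positions $x'(t)$, where $x'(0)>x$. This arc avoids $\gamma$. Suppose that it ends on the atom at $t_1^-$. Then $x'(t)\ge1$ for $t<t_1$, and $x'(t_1)=0$.

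The passage of $\gamma$ runs from time $-1$ to time $2m+1$. Take its first arc that arrives at a node of time at least $t_1$, and let $x(t)$ be its positions. This arc is traversed forward and starts before $t_1$. It starts either from the initial slot, with $x(0)<x'(0)$, or from the atom, with $x(t_0)=0<x'(t_0)$. At time $t_1$ it has $x(t_1)>0=x'(t_1)$, because $\gamma$ does not contain $t_1^-$.

In any one step, all displacements lie in $\{0,1\}$ or all lie in $\{0,-1\}$. Thus $x(t)-x'(t)$ changes by at most one, and it must vanish at an intermediate time. The two arcs then share an $\uparrow$ vertex. This contradiction proves the claim.

It follows that $D_m$ is at most the total weight of those pairs of matchings, in the two products, that contain a long arc. The long arcs between two given slots have total weight at most $\rho^m$, since this weight is an entry of $(M_b^TM_b)^m$. Deleting the long arc and its slots leaves a matching for $N-1$ particles in one copy and a matching for $N$ particles in the other. Their sums are matrix elements of $\mathcal T^m$ between vectors from a fixed finite list. Hence
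\begin{equation}
D_m\le C(\rho\,\tau_{N-1}\tau_N)^m
\end{equation}
with $C$ independent of $m$. Comparison with Eq.~(\ref{lower}) as $m\to\infty$ gives Eq.~(\ref{tau}), and Eq.~(\ref{main}) is proved.

\section{Multi-photon bound states in the T-type CRA}

In this section, we count the bound states, order their binding energies, locate the continuum, and find the energy at large $N$.

\subsection{Existence and uniqueness}

We show by induction that $\mu_N>0$. By Eq.~(\ref{main}), $E_N$ is then a simple isolated eigenvalue and the only spectrum of $H_N$ below $E_{N-1}$. We call its normalized eigenvector $\psi_N$.

For $N=1$, the equation $\mu_1+\Delta=\Sigma(-\mu_1)$ has a positive root, which is the lower bound state of Ref.~\cite{SS}. Assume $\mu_N>0$. Equation~(\ref{pull}) gives
\begin{equation}
a\psi_N=(h+H-E_N)^{-1}\,v\otimes\sigma^-\psi_N ,
\label{apsi}
\end{equation}
and in particular $\sigma^-\psi_N\ne0$. The expectation value of $[a(f),[H,a^\dagger(f)]]=\langle f,hf\rangle$, together with $H_{N-1}-E_N\ge\mu_N$, yields
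\begin{align}
&\langle a^\dagger(f)\psi_N,(H-E_N)a^\dagger(f)\psi_N\rangle\notag\\
&\qquad\le\langle f,hf\rangle-\mu_N\|a(f)\psi_N\|^2 .
\label{trial}
\end{align}
Choose $f=(h+\eta)^{-1}v$, so that $\langle f,hf\rangle\le\Sigma(-\eta)$. The inverse in Eq.~(\ref{apsi}) is bounded below by a constant $c>0$, and so $\|a(f)\psi_N\|\ge c\,\Sigma(-\eta)\|\sigma^-\psi_N\|$. Since $\Sigma(-\eta)\to\infty$ as $\eta\downarrow0$, the right side of Eq.~(\ref{trial}) becomes negative. Thus $\mu_{N+1}>0$.

\subsection{Ordering of the binding energies}

Here we combine Ginibre's duplicate variables~\cite{Ginibre} with a positivity argument of the kind used by Mattis for the $XY$ model~\cite{Mattis}. Take two independent copies, I and II, of the semi-infinite chain. The $\psi_n$ contain no dark photons and so live on the chain. On each photon site define
\begin{equation}
c^\dagger=\frac{a_{\rm I}^\dagger+a_{\rm II}^\dagger}{\sqrt2},\qquad
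d^\dagger=\frac{a_{\rm I}^\dagger-a_{\rm II}^\dagger}{i\sqrt2},
\end{equation}
and define $\sigma_c^+,\sigma_d^+$ by the same combinations. The photon Hamiltonian keeps its form, and the coupling becomes $-V(\sigma_c^+c_1+\sigma_d^+d_1+{\rm H.c.})$. Moreover,
\begin{equation}
(\sigma_c^+)^2=(\sigma_d^+)^2=\sigma_{\rm I}^+\sigma_{\rm II}^+,\qquad\sigma_c^+\sigma_d^+=0 .
\end{equation}
Use the $c,d$ occupation basis together with the atomic states $|gg\rangle$, $\sigma_c^+|gg\rangle$, $\sigma_d^+|gg\rangle$ and $|ee\rangle$. All off-diagonal elements of the total Hamiltonian are then nonpositive.

Restrict to $2N$ excitations and to states symmetric under exchange of the copies, which means an even number of $d$ quanta. The matrix is irreducible on this space, because photons hop along the chain and two $d$ photons can be absorbed into $|ee\rangle$ and emitted as $c$ photons. The bottom of its spectrum is $\min_j(E_{N+j}+E_{N-j})$, attained by the symmetrized product $\psi_{N+j}\otimes\psi_{N-j}$. By the Perron-Frobenius theorem~\cite{RS}, this eigenvector is strictly positive up to a phase. It therefore overlaps the nonnegative vector
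\begin{equation}
(c_1^{\dagger2}+d_1^{\dagger2})^N|0\rangle=(2a_{1,\rm I}^\dagger a_{1,\rm II}^\dagger)^N|0\rangle ,
\end{equation}
which has $N$ excitations in each copy. Only $j=0$ can be a minimizer. Hence $2E_N<E_{N+1}+E_{N-1}$, that is,
\begin{equation}
\mu_1>\mu_2>\mu_3>\cdots>0 .
\label{order}
\end{equation}

\subsection{Position of the continuum}

The following compactness property will also be used in Sec.~V. Let $\phi_j$ be a bounded sequence in sector $N$ with $\phi_j\to0$ weakly and $(H-E)\phi_j\to0$ in norm. Suppose that all vectors $a(f)\phi_j$ lie in the range of a spectral projection $\Pi$ of $H_{N-1}$, and that
\begin{equation}
E\notin{\rm spec}\,h+{\rm spec}(H_{N-1}|_{{\rm Ran}\,\Pi}).
\label{compact}
\end{equation}
Then $\phi_j\to0$ in norm.

Indeed, Eq.~(\ref{pull}) gives $a\phi_j=(h+H-E)^{-1}v\otimes\Pi\sigma^-\phi_j+o(1)$. Approximate the inverse in norm by a polynomial in $h+H$. A polynomial of degree below $L$ leaves the photon factor on the first $L$ chain sites. Thus, for large $L$ and $j$, the mean number of photons outside these sites is as small as we please. The component of $\phi_j$ with no photon outside them lies in a finite-dimensional space and tends to zero. This proves the property.

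With $\Pi=1$, Weyl's criterion gives the inclusion $\subset$ in
\begin{equation}
{\rm spec}_{\rm ess}H_N={\rm spec}\,H_{N-1}+[0,4J].
\label{HVZ}
\end{equation}
For the converse, apply $a^\dagger(f_j)$ to approximate eigenvectors of $H_{N-1}$, where the $f_j$ are weakly null approximate eigenvectors of $h$. Formulas of this type are well known for massive field models~\cite{DG}. The lower edge of the continuum is thus $E_{N-1}$.

By iteration, the continuum contains the intervals $E_n+[0,4J(N-n)]$ for $0\le n<N$. They leave no gap if $\mu_n\le4J(N-n)$ for $1\le n<N$. By Eq.~(\ref{order}), $\mu_1\le4J$ suffices. Together with its mirror image, this condition reads
\begin{equation}
V^2\le4\sqrt2\,J\,(6J-|\Omega-\omega_0|),
\label{nogap}
\end{equation}
which on resonance includes all $V\le5.8J$. For arbitrary parameters the gaps also close once $N$ is large, because $\mu_n\to0$, as shown below.

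We conclude that \emph{for every $N\ge1$, $V>0$ and $\Omega$, there is exactly one bound state below the continuum and exactly one above it.} If Eq.~(\ref{nogap}) holds, or if $N$ is large enough, these two states form the whole discrete spectrum.

\subsection{Energy for many photons}

Define $\mu>0$, a mode $\alpha$ and a number $\lambda$ by
\begin{equation}
\alpha=\tfrac12(h+\mu)^{-1}v,\quad\|\alpha\|^2=N,\quad\lambda=\Sigma(-\mu).
\end{equation}
By Eq.~(\ref{Sigma}), up to relative errors $O(N^{-2/3})$,
\begin{equation}
\mu=Jk_N^2,\quad\lambda=8N\mu,\quad k_N\equiv\Big(\frac{V^2}{16J^2N}\Big)^{1/3}.
\label{scales}
\end{equation}
Thus $N$ is of order $\lambda^3$ and $\mu$ is of order $\lambda^{-2}$. All large-$N$ statements refer to fixed $J$, $V$ and $\Delta$.

Let $W=A^\dagger\sigma^-+\sigma^+A$, so that $W^2=A^\dagger A+V^2\sigma^+\sigma^-$. With $\Delta'=\Delta+\mu-V^2/\lambda$, completing the square gives
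\begin{equation}
H+\mu\hat N=Q+\frac{(W-\lambda/2)^2}{\lambda}-\frac\lambda4+\Delta'\sigma^+\sigma^- .
\end{equation}
Here $Q$ is the second quantization of $h+\mu-|v\rangle\langle v|/\lambda$, which is nonnegative by the Schwarz inequality. Since $\sigma^+\sigma^--\frac12$ anticommutes with $W$, every unit vector $\phi$ obeys $\lambda|\langle\sigma^+\sigma^--\frac12\rangle|\le\|(W-\lambda/2)\phi\|$. Therefore
\begin{equation}
H+\mu\hat N\ge Q+\frac{(W-\lambda/2)^2}{2\lambda}-\frac\lambda4+\frac\Delta2-\frac C\lambda .
\label{coercive}
\end{equation}
Conversely, in the state $(|g,N\rangle+|e,N-1\rangle)/\sqrt2$ with all photons in the mode $\alpha$, the mean of $H+\mu\hat N$ is $-\lambda/4-\lambda/(8N)+(\Delta+\mu)/2$. The two bounds give
\begin{align}
E_N&=-\mu N-\lambda/4+\Delta/2+O(1/\lambda)\notag\\
&=-3\Big(\frac{V^4N}{256J}\Big)^{1/3}+\frac\Delta2+O(N^{-1/3}).
\label{EN}
\end{align}
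By Eq.~(\ref{order}), $\mu_N$ lies between $(E_N-E_{N+j})/j$ and $(E_{N-j}-E_N)/j$. Letting $N\to\infty$ at fixed $j/N$, and then $j/N\to0$, we find $\mu_N/\mu\to1$. The $\sqrt N$ law of a single cavity is thus eventually replaced by an $N^{1/3}$ law for any $J>0$.

\section{Scattering matrix for a photon on the bound states}

In this section, a photon is incident on $\psi_N$. We first reduce its $S$-matrix to an atomic Green's function. We then use Eq.~(\ref{main}) to obtain the elastic window and the many-photon limit.

\subsection{LSZ reduction}

For operators $X$ and $Y$ that lower and raise $\hat N$ by one, define
\begin{equation}
G(X,Y)=\Big\langle X\frac1{z+E_N-H}Y-Y\frac1{z+H-E_N}X\Big\rangle ,
\end{equation}
with the average taken in $\psi_N$, and let $\chi_N(z)=G(\sigma^-,\sigma^+)$. The equations of motion are
\begin{equation}
G(zX-[X,H],Y)=\langle[X,Y]\rangle=G(X,zY-[H,Y]).
\label{EOM}
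\end{equation}
They remove the photon legs. With $R=R(z)$,
\begin{align}
G(a(u),\sigma^+)&=\langle u,Rv\rangle\chi_N,\notag\\
G(\sigma^-,a^\dagger(u))&=\chi_N\langle v,Ru\rangle,\label{legs}\\
G(a(u'),a^\dagger(u))&=\langle u',Rv\rangle\chi_N\langle v,Ru\rangle-\langle u',Ru\rangle .\notag
\end{align}
The last left side is at most $(2N+1)\|u\|\|u'\|/{\rm Im}\,z$ in modulus. Taking $u'=Rv$ and $u=R^\dagger v$ gives $|\chi_N|\le(2N+2)/{\rm Im}\,\Sigma$. So $\chi_N$ is bounded near each interior point of the band, and has boundary values for almost every $k$.

Let $f_t=e^{-iht}f$, with $f$ smooth in $k$ and vanishing near $k=0,\pi$. The derivative of $e^{iHt}a^\dagger(f_t)e^{-iHt}$ is $-i\langle v,f_t\rangle\sigma^+(t)$, which is integrable. Hence the limits $a_{\rm in}^\dagger(f)$ and $a_{\rm out}^\dagger(f)$ exist and obey the canonical commutation relations. Their adjoints annihilate $\psi_N$, because $f_t\to0$ weakly and the map $f\mapsto a(f)\psi_N$ is Hilbert-Schmidt. Integrating the derivative for each of the two photon operators gives
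\begin{align}
&\langle a_{\rm out}(f')a_{\rm in}^\dagger(f)\rangle=\langle f',f\rangle\notag\\
&\quad-\int_{t'>t}\!dt'dt\,\langle f'_{t'},v\rangle\langle v,f_t\rangle\langle[\sigma^-(t'),\sigma^+(t)]\rangle .
\end{align}
In momentum space, the elastic $S$-matrix is therefore
\begin{align}
S_{p;k}&=[1+r_N(k)]\,\delta(p-k)+r_N(k)\,\delta(p+k),\notag\\
r_N(k)&=-\frac{iV^2}{2J|\sin k|}\,\chi_N(\varepsilon_k+i0).
\label{S}
\end{align}
Being an overlap of two isometries, it obeys $|1+2r_N|\le1$. For $N=0$ one has $\chi_0^{-1}=z-\Delta+\Sigma(z)$, and Eq.~(\ref{S}) is the amplitude of Refs.~\cite{Zhou,SS}.

\subsection{Elastic window}

An excited bound level would allow Raman scattering below the threshold for releasing a bound photon. We now show that there is no loss of any kind in this range: for almost every $k$,
\begin{equation}
|r_N|^2+|1+r_N|^2=1\qquad\text{if }\varepsilon_k<\mu_N .
\label{unitary}
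\end{equation}

Take $\varepsilon=\varepsilon_k<\mu_N$ such that $\chi_N(\varepsilon+i0)$ exists and $E=E_N+\varepsilon$ is not an eigenvalue of $H_{N+1}$. For $z=\varepsilon+i\eta$ and $\eta\downarrow0$, put
\begin{equation}
\phi_\eta=\sqrt\eta\,(z+E_N-H)^{-1}\sigma^+\psi_N .
\end{equation}
The second term of $\chi_N$ is real and analytic at $\varepsilon$, so $\|\phi_\eta\|^2\to-{\rm Im}\,\chi_N$. Also $(H-E)\phi_\eta\to0$, and hence $\phi_\eta\to0$ weakly.

The vectors $a^\dagger(f)\psi_N$ form a closed subspace, since their norm is at least $\|f\|$. The Hamiltonian maps this subspace into itself up to multiples of $\sigma^+\psi_N$, so its projector has a finite-rank commutator with $H$. The part of $\phi_\eta$ orthogonal to it therefore meets the assumptions of Sec.~IV\,C in sector $N+1$, with $\Pi=1-|\psi_N\rangle\langle\psi_N|$. Condition~(\ref{compact}) holds because $E<E_{N-1}\le E_N'$.

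Consequently $\phi_\eta=a^\dagger(f_\eta)\psi_N+o(1)$, with $f_\eta\to0$ weakly and thus $a(f_\eta)\psi_N\to0$. The first line of Eq.~(\ref{legs}) identifies $f_\eta=\sqrt\eta\,\chi_NRv+o(1)$. Comparing norms, we obtain
\begin{equation}
-{\rm Im}\,\chi_N=|\chi_N|^2\,{\rm Im}\,\Sigma ,
\label{optical}
\end{equation}
which is equivalent to Eq.~(\ref{unitary}).

\subsection{Many-photon limit}

In the Appendix we prove that, for $\zeta=-1+iy$ with $1\le y\le2$,
\begin{equation}
\lim_{N\to\infty}\lambda\chi_N(\mu\zeta)=\frac1{(-\zeta)^{-1/2}+(\zeta+2)^{-1/2}-2}.
\label{chi}
\end{equation}
It remains to continue this result to real energies.

The spectral weight of $\chi_N$ is positive on $z\ge-\mu_{N+1}$ and negative on $z\le-\mu_N$, and by Eq.~(\ref{order}) these ranges do not overlap. Hence $-(z+\mu_N)\chi_N(z)$ maps the upper half plane into itself. Such functions form a normal family, so Eq.~(\ref{chi}) extends locally uniformly to ${\rm Im}\,\zeta>0$. After rescaling they also obey a uniform local bound $C/{\rm Im}\,\zeta$, so their boundary values converge as distributions.

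Inserting this in Eq.~(\ref{S}), we see that $1+2r_N(k_Nq)$ converges weakly to $1+2r_\infty(q)$ for $q>0$, where
\begin{equation}
r_\infty(q)=-\Big[1+iq\Big(2-\frac1{\sqrt{q^2+2}}\Big)\Big]^{-1}.
\label{universal}
\end{equation}
Since $|1+2r_N|\le1=|1+2r_\infty|$, weak convergence implies convergence in norm. For every finite $q_0$,
\begin{equation}
\lim_{N\to\infty}\int_0^{q_0}dq\,|r_N(k_Nq)-r_\infty(q)|^2=0 .
\end{equation}

The coupling and the hopping enter only through the momentum scale $k_N$, and the detuning drops out. The bound state reflects photons with $q\ll1$ and transmits those with $q\gg1$. Photon release is energetically allowed for $q>1$, but its probability vanishes in the limit, because the elastic amplitude alone is unitary.

\section{Bound states and scattering in the H-type CRA}

In the H-type CRA, the atom couples with strengths $V_1,V_2>0$ to two arrays with dispersions $\varepsilon_k^{(1)}$ and $\varepsilon_k^{(2)}$. We measure energies from the lowest band edge. This is Eq.~(\ref{H}) with $h=h_1\oplus h_2$ and $\Sigma=\Sigma_1+\Sigma_2$.

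Sections~IV\,A and IV\,B used only the boundedness of $h$ and the divergence of $\Sigma$ at the edge. Equation~(\ref{HVZ}) holds with the union of the two bands in place of $[0,4J]$. So for each $N$ there is again exactly one bound state below the whole continuum and one above it, and Eq.~(\ref{order}) holds. The same is true for any finite number of arrays attached to one atom.

The reduction of Sec.~V\,A gives the amplitude from array $i$ to array $j$ as
\begin{equation}
S_{p;k}^{j;i}=\delta_{ij}\delta(p-k)-iV_iV_j\,\chi_N\,\delta(\varepsilon_p^{(j)}-\varepsilon_k^{(i)}),
\end{equation}
with $\chi_N$ evaluated at $\varepsilon_k^{(i)}+i0$. The derivation of Eq.~(\ref{optical}) is unchanged, so this matrix is unitary for $\varepsilon_k^{(i)}<\mu_N$. A photon in this window is routed between the arrays without changing the stored state.

\section{Summary}

We have extended the two single-photon bound states of Ref.~\cite{SS} to an exact count for every excitation number. In the T-type and H-type CRA, one level lies below the continuum and one lies above it, and each further photon is bound less strongly than the previous one. For the T-type CRA we have also obtained the energy~(\ref{EN}) and the reflection amplitude~(\ref{universal}) of the many-photon bound states.

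Some questions are not answered here. We have not excluded eigenvalues embedded in the continuum, or levels inside internal gaps of the continuum. In the T-type CRA such gaps require a violation of Eq.~(\ref{nogap}) and occur for only finitely many $N$. We also have no closed form for $\chi_N$ at general finite $N$, or for amplitudes with several incident photons.

\appendix*
\section{Green's function for large $N$}

In this appendix, we prove Eq.~(\ref{chi}). The calculation is a Bogoliubov linearization~\cite{Bog} about the mode $\alpha$, with errors controlled by Eqs.~(\ref{main}) and~(\ref{coercive}). Mean-field theory was applied to the Lee model in Ref.~\cite{Rajeev}. Throughout, $\nu=iy\mu$, $z=-\mu+\nu$ and $K=H-E_N+\mu(\hat N-N)$.

\emph{(a) Low-energy vectors.} Call a vector $\phi$ in sector $N$ or $N\pm1$ \emph{low} if $\|\phi\|=O(1)$ and $\langle\phi,K\phi\rangle\le C/\lambda$. By Eqs.~(\ref{coercive}) and~(\ref{EN}),
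\begin{equation}
\langle\phi,Q\phi\rangle=O(1/\lambda),\quad\|(W-\lambda/2)\phi\|=O(1).
\end{equation}
For $f\perp\alpha$, the Schwarz inequality gives
\begin{equation}
|f\rangle\langle f|\le\langle f,(h+\mu)^{-1}f\rangle\,\big(h+\mu-|v\rangle\langle v|/\lambda\big).
\end{equation}
This has two consequences. First, the number $N_\perp$ of photons orthogonal to $\alpha$ obeys $\mu N_\perp\le Q$, so $\langle\phi,N_\perp\phi\rangle=O(\lambda)$. Second, $a(f)\phi$ and $a^\dagger(f)\phi$ are $O(1)$ whenever
\begin{equation}
f\perp\alpha,\quad\|f\|=O(1),\quad\langle f,(h+\mu)^{-1}f\rangle=O(\lambda).
\label{adm}
\end{equation}
Let $w=(h+\mu+\nu)^{-1}v$, so that $\|w\|\le2\sqrt N$, and let the subscript $\perp$ denote the part orthogonal to $\alpha$. By Eq.~(\ref{scales}), both $v_\perp=v-\lambda\alpha/(2N)$ and $w_\perp/\lambda^2$ satisfy Eq.~(\ref{adm}).

Put $b=a(\alpha)/N$ and $A_\perp=a(v_\perp)$. Then $b$ is uniformly bounded on the relevant sectors, $[b,b^\dagger]=1/N$, and $A=\lambda b/2+A_\perp$. Define
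\begin{align}
\xi&=1-\sigma^+b-b^\dagger\sigma^-,\notag\\
\kappa&=1-b^\dagger b=(N-\hat N+\sigma^+\sigma^-+N_\perp)/N,\\
\theta&=\sigma^--b/2=(\sigma^-\xi+\xi\sigma^-)/2 .\notag
\end{align}
Since $W-\lambda/2=-\lambda\xi/2+A_\perp^\dagger\sigma^-+\sigma^+A_\perp$, we have $\|\xi\phi\|=O(1/\lambda)$. The bound on $N_\perp$ gives $\|\kappa\phi\|=O(1/\lambda)$.

\emph{(b) Matrix elements between low vectors.} The operators $\kappa b$ and $\kappa\sigma^-$ have matrix elements $O(\lambda^{-2})$, because $N_\perp$ commutes with $b$ and $\sigma^-$. So does $\xi b$, by the identities $2\xi=\xi^2+\kappa-\sigma^+\sigma^-/N$ and $[\xi,b]=\sigma^-/N$. Writing out $\xi b$, we obtain
\begin{equation}
\sigma^+b^2=b-\sigma^-+O(\lambda^{-2}).
\end{equation}
For $f$ as in Eq.~(\ref{adm}), we also have
\begin{equation}
\kappa\,a(f),\quad a^\dagger(f)\,b\,\theta,\quad\theta^\dagger b\,a(f)=O(1/\lambda).
\end{equation}
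Indeed, $a(f)$ and $a^\dagger(f)$ commute with $b$, $b^\dagger$ and $\sigma^\pm$. In each term we can therefore let $\xi$ or $\kappa$ act on one vector and the photon operator on the other, at a cost $O(1/N)$.

\emph{(c) A closed equation of motion.} For $X$ lowering $\hat N$ by one, let $\mathcal LX=\nu X-[X,K]=zX-[X,H]$. With $\tilde\Sigma=\langle v,w\rangle=\Sigma(-\mu-\nu)$, direct commutation gives
\begin{align}
\mathcal Lb&=\nu b-(A-\lambda\sigma^-)/(2N),\notag\\
\mathcal L(\sigma^+\sigma^-b)&=\sigma^+\sigma^-\mathcal Lb+(\sigma^+A-A^\dagger\sigma^-)b,\notag\\
\mathcal L(a^\dagger(w)b^2)&=(A^\dagger-\tilde\Sigma\sigma^+)b^2\notag\\
&\quad-a^\dagger(w)\,b\,(A-\lambda\sigma^-)/N .
\end{align}
Let $\simeq$ denote equality up to $O(1/\lambda)$ between low vectors. Insert $A-\lambda\sigma^-=A_\perp-\lambda\theta$ and $a^\dagger(w)=\langle\alpha,w\rangle b^\dagger+a^\dagger(w_\perp)$. Since $|\tilde\Sigma|\le\lambda$ and $|\langle\alpha,w\rangle|\le2N$, step (b) yields
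\begin{align}
2\mathcal L(\sigma^+\sigma^-b)&\simeq\lambda(b-2\sigma^-)+A_\perp-A_\perp^\dagger b^2,\notag\\
\mathcal L(a^\dagger(w)b^2)&\simeq\lambda b/2+A_\perp^\dagger b^2-\tilde\Sigma(b-\sigma^-)\notag\\
&\quad-\langle\alpha,w\rangle(A-\lambda\sigma^-)/N .
\end{align}
Now take $X=2\sigma^+\sigma^-b+a^\dagger(w)b^2-2\langle\alpha,w\rangle b$. Using the resolvent identity $2\nu\langle\alpha,w\rangle=\lambda-\tilde\Sigma$, we find
\begin{equation}
\mathcal LX\simeq A-(2\lambda-\tilde\Sigma)\sigma^- .
\label{closed}
\end{equation}
For $u\perp\alpha$ we have $[X,a^\dagger(u)]=0$, and so $G(\mathcal LX,a^\dagger(u))=0$ by Eq.~(\ref{EOM}).

\emph{(d) Choice of the probe.} Let $u$ be the normalized component of $R^\dagger v$ orthogonal to $\alpha$, $(h+\mu_N)^{-1}v$ and $(h+\mu_{N+1})^{-1}v$. Then $\beta=\langle v,Ru\rangle$ is the distance from $R^\dagger v$ to the span of these three vectors, and
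\begin{equation}
\beta^2\ge cN .
\label{beta}
\end{equation}
To check this, keep only the photon energies $\mu x$ with $0<x<1$. There the spectral density of $v$ is at least $c\mu^{-1/2}$. Thus $\beta^2$ is at least $c\mu^{-3/2}$ times the squared distance in $L^2(0,1)$ from $(x+1+iy)^{-1}$ to the functions
\[
\frac{p(x)}{(x+1)(x+\mu_N/\mu)(x+\mu_{N+1}/\mu)},\quad\deg p\le2 .
\]
This distance has a positive limit, because $(x+1)^3/(x+1+iy)$ is not a polynomial. Finally, $\mu^{-3/2}$ is of order $N$.

\emph{(e) Error estimate.} Put $\phi_+=(\nu-K)^{-1}a^\dagger(u)\psi_N$ and $\phi_-=(\nu^*+K)^{-1}a(u)\psi_N$. For any lowering operator $X'$,
\begin{equation}
G(X',a^\dagger(u))=\langle\psi_N,X'\phi_+\rangle-\langle\phi_-,X'\psi_N\rangle .
\label{response}
\end{equation}
By Eq.~(\ref{apsi}) and the choice of $u$, the vectors $\phi_\pm$ are orthogonal to $\psi_{N\pm1}$. On these orthogonal complements, the level inequality~(\ref{main}) gives $K\ge\mu$ and $K\ge\mu_{N-1}+\mu_N-\mu$, respectively. Both bounds exceed $\mu/2$ for large $N$.

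Since $\nu$ is imaginary, Eq.~(\ref{legs}) gives
\begin{equation}
\sum_\pm\langle\phi_\pm,K\phi_\pm\rangle=-{\rm Re}\,G(a(u),a^\dagger(u))\le\frac1\mu+4N|\chi_N|.
\end{equation}
Hence the vectors $\mu\phi_\pm/\sqrt{1+\lambda|\chi_N|}$ are low, as is $\psi_N$. We may therefore insert Eq.~(\ref{closed}) in Eq.~(\ref{response}), with an error of order $\sqrt{1+\lambda|\chi_N|}/(\mu\lambda)$. Evaluating the main terms by Eq.~(\ref{legs}) and dividing by $\beta$, we obtain from Eq.~(\ref{beta})
\begin{equation}
\big|[\Sigma(z)+\tilde\Sigma-2\lambda]\chi_N-1\big|\le C\Big(\frac{1+\lambda|\chi_N|}{\lambda}\Big)^{1/2}.
\end{equation}
By Eq.~(\ref{Sigma}), the square bracket divided by $\lambda$ tends to $(1-iy)^{-1/2}+(1+iy)^{-1/2}-2$, which is nonzero. The inequality first shows that $\lambda\chi_N$ stays bounded, and then gives Eq.~(\ref{chi}).

\end{document}
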